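\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defs}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ac}{\mathcal A}
\newcommand{\sfv}{\mathsf v}
\newcommand{\sfS}{\mathsf S}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Recurrent singularities and the Prodi conjecture]{Recurrent singularities and the Prodi conjecture for the three-dimensional Navier-Stokes equations}
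\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Prodi conjecture asserts that, for a time-independent force, time-average stationary statistical solutions of the three-dimensional Navier-Stokes equations are supported on global strong solutions. It is shown that the conjecture is false if the unforced equations have a backward discretely self-similar singularity of Type I, the kind of singularity recently announced by Alp\"oge and Buckmaster. From any such singularity, a smooth time-independent force on the periodic cube is constructed, together with a time-periodic Leray-Hopf solution that blows up in every period. The associated stationary statistical solution gives measure zero to the initial data of global strong solutions.
\end{abstract}

\maketitle

\section{Introduction}

Stationary statistical solutions \cite{F73,FMRT} give a meaning to the ensemble averages of turbulence in statistical equilibrium, without assuming that the three-dimensional Navier-Stokes equations are well posed. It has long been hoped that singularities, if they exist, are transient and leave no trace in these averages. This hope is the content of the \emph{Prodi conjecture}: for a time-independent force, the support of a time-average stationary statistical solution should consist of states whose solutions remain strong for all time.

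Foias, Rosa and Temam \cite[Section 6]{FRT} proved a local version of the conjecture. Every invariant Vishik-Fursikov measure is carried by trajectories that are strong near any given time. They also observed that an ergodic measure gives mass zero or one to the globally strong trajectories, and left open whether the value zero occurs. A related result, on the absence of singularities at a fixed time, is due to Flandoli and Romito \cite{FR}.

In 2026, OpenAI \cite{OAI} constructed a singularity driven by a smooth time-dependent force; see also Lei and Ren \cite{LR}. According to \cite[Section 1.3]{LR}, Alp\"oge and Buckmaster \cite{AB} have announced an unforced singularity of Type I, with a backward discretely self-similar profile. Neither result decides the Prodi conjecture. A singularity that happens once is invisible to time averages. To be seen, it must be recreated indefinitely by a force that does not depend on time, starting each time from whatever the previous singularity left behind. The singularity may be unstable, so an approximate return is not enough. Moreover, the solution is not known to be unique after it.

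We show that the singularity can be recreated. Given any discretely self-similar singularity, we construct a smooth steady force and a time-periodic Leray-Hopf solution that blows up in each period (Theorem \ref{main}). Its time average violates the conjecture, even with the support replaced by a carrier (Corollary \ref{prodi}).

The result is an implication: we do not construct the self-similar singularity. We know \cite{AB} only through the report in \cite{LR}, and we use none of its details. The only hypothesis is the standard Definition \ref{dss}, and no spectral or stability assumption is made. The conjecture is therefore disproved as soon as the announced profile is confirmed to satisfy that definition. We treat periodic boundary conditions with zero space average; the no-slip case is not covered.

Section \ref{prelim} fixes the setting, and Section \ref{statement} states the result. In Section \ref{feedback} we show that a steady, rapidly oscillating force can act on the large scales as a prescribed first-order linear operator, even for weak solutions (Propositions \ref{strong} and \ref{weak}). The mechanism is the anisotropic kinetic alpha effect of Frisch, She and Sulem \cite{FSS}, and the correctors are those of classical homogenization \cite{BLP}. The idea of prescribing the dynamics of an autonomous parabolic equation through its coefficients goes back to Pol\'a\v cik \cite{Pol}.

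In Section \ref{shadow} we reduce the problem of following the singularity to finitely many conditions (Lemma \ref{step}). This is in the spirit of the shooting arguments of \cite{MZ} and of the spectral and localization arguments of \cite{JS,ABC}.

Section \ref{clock} contains the main idea. We use the linear operator to sustain a long shear wave of large amplitude. The wave sweeps the fluid across a steady force pattern so quickly that the pattern averages out. Once per period, however, the wave vanishes everywhere. At that moment, by stationary phase, the steady pattern delivers an impulse that we can prescribe (Lemma \ref{kick}). This impulse creates the initial state of the singularity. During the rest of the period, the wave is close to a Couette flow and the remains of the singularity decay.

Finally, in Section \ref{closing}, a fixed point argument tunes the impulse and closes the orbit. It relies on estimates valid for every Leray-Hopf continuation, so uniqueness is not needed.

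\section{Preliminaries}\label{prelim}

\subsection{The equations and their functional setting}

On a rectangular flat torus, let $H$ be the space of square-integrable divergence-free fields with zero average, and let $V=H\cap H^1$. Let $\PP$ be the Leray projector, $A=-\Delta$ and $B(u,v)=\PP(u\cdot\nabla v)$. We study
\begin{equation}\label{nse}
\partial_tu+\nu Au+B(u,u)=f,
\end{equation}
with $f\in H$ smooth and independent of time. Leray-Hopf and strong solutions are understood as in \cite[Section 2.1]{FRT}. In particular, a Leray-Hopf solution on $[t_0,t_1]$ satisfies the energy inequality from $t_0$ and from almost every later time. We use the following classical facts \cite{Kato,Temam,FRT}.

\begin{enumerate}
\item[(F1)] A Leray-Hopf solution on $[t_0,t_1]$ with $u(t_0)\in L^4$ is continuous in $L^4$, and smooth for $t>t_0$, for as long as its $L^4$ norm stays bounded. Such a bound controls all derivatives away from $t_0$.
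\item[(F2)] Suppose that initial data and forces converge in $H$. Then a subsequence of the Galerkin approximations converges weakly in $H$, uniformly on bounded time intervals, to a Leray-Hopf solution.
\item[(F3)] Leray-Hopf solutions on consecutive closed intervals with matching endpoints concatenate to a Leray-Hopf solution.
\end{enumerate}

We write $\|\cdot\|_q$ for the $L^q$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\|\cdot\|_{\sigma,q}$ for the norm of the Bessel potential space $W^{\sigma,q}$. We fix $s=9/10$. The Sobolev inequalities and the $L^4$ bound for $\PP$ hold uniformly over tori whose periods are at least $1$. We set $a\odot b=a\otimes b+b\otimes a$, so that $B(u,v)+B(v,u)=\PP\dv(u\odot v)$.

\subsection{Time averages and the Prodi conjecture}

Let $u$ be a Leray-Hopf solution on $[0,\infty)$. A generalized limit of the measures $T^{-1}\int_0^T\delta_{u(t)}\,dt$, as $T\to\infty$, is called a \emph{time-average stationary statistical solution} \cite[Section 4.3]{FRT}. Let $\mathcal G\subset V$ be the set of initial data whose strong solution exists for all positive time. The Prodi conjecture, as described in \cite[Section 6]{FRT}, requires every such measure to have its support in $\mathcal G$. A weaker form only requires $\mathcal G$ to have measure one.

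\subsection{Discretely self-similar singularities}

\begin{defs}\label{dss}
A discretely self-similar singularity is a nonzero smooth solution $U$ of the unforced Navier-Stokes equations on $\RR^3\times(-\infty,0)$, with $\nu=1$, such that for some $\lambda_0>1$ and some $C$,
\[
U(x,t)=\lambda_0U(\lambda_0x,\lambda_0^2t),\qquad |U(x,t)|\le\frac{C}{|x|+\sqrt{-t}}.
\]
\end{defs}

Chae and Wolf \cite{CW} showed that the bound is automatic for a smooth discretely self-similar solution in $C((-\infty,0);L^q)$, with $3\le q<\infty$. After rescaling, we may assume that $U(\cdot,-1)\not\equiv0$.

\begin{lem}\label{cutoff}
There is a smooth divergence-free field $\tilde U$ on $\RR^3\times[-1,0)$, equal to $U$ for $|x|\le1$ and to zero for $|x|\ge2$, such that
\[
|\nabla^n\tilde U|\le C_U(|x|+\sqrt{-t})^{-1-n},\qquad n=0,1.
\]
On any torus with periods at least $2\pi$, the residual $\partial_t\tilde U+A\tilde U+B(\tilde U,\tilde U)$ has $L^4$ norm at most $C_U$.
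\end{lem}

\begin{proof}
Because $U$ decays, the pressure can be taken to be $P=\sum R_iR_j(U_iU_j)$, where $R_i$ are the Riesz transforms. It is bounded in $L^{3/2,\infty}$, uniformly in time. Near the points with $|x|+\sqrt{-t}=1$, the field $U$ is bounded, and so $P$ is locally bounded in $L^\infty_tL^2_x$. Interior regularity \cite{Serrin,NRS} then bounds all space derivatives of $U$ there, and hence those of $P$ and $\partial_tU$.

The same argument applies to every rescaling of $U$. This gives the bound on $\nabla U$. It also gives bounds on the space derivatives of $U$, $P$ and $\partial_tU$ in the shell $1\le|x|\le2$, up to $t=0$.

Let $\chi$ be a cutoff that varies only inside this shell.The flux of $U$ through spheres vanishes, so we may set $\tilde U=\chi U-\mathfrak B(U\cdot\nabla\chi)$, where $\mathfrak B$ is the Bogovskii operator of the shell. With the pressure $\chi P$, the residual is bounded and supported in the shell.
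\end{proof}

\section{Stationary statistical solutions carried by singular trajectories}\label{statement}

\begin{thm}\label{main}
Suppose that a discretely self-similar singularity exists. Then, for every $\nu>0$ and every periodic cube, there are a smooth time-independent force $f\in H$, times $0<\tau<\Theta$, and a Leray-Hopf solution $u$ of \eqref{nse} on $\RR$ such that
\[
u(t+\Theta)=u(t),\qquad u\text{ is strong on }[0,\tau),\qquad \limsup_{t\uparrow\tau}\|u(t)\|_4=\infty.
\]
\end{thm}

\begin{cor}\label{prodi}
Under the same hypothesis, the Prodi conjecture is false, even in its weaker form. For the force of Theorem \ref{main}, there is a time-average stationary statistical solution $\mu$ with
\[
\mu(\mathcal G)=0,\qquad \int_H\|\nabla v\|^4\,d\mu(v)=\infty.
\]
It is the projection of an ergodic invariant Vishik-Fursikov measure, almost every trajectory of which has a singular time in every closed interval of length $\Theta$.
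\end{cor}

\begin{proof}
The time averages of $u$ converge to $\mu=\Theta^{-1}\int_0^\Theta\delta_{u(t)}\,dt$. This is the projection of the uniform measure on the time translates of $u$, which is invariant and ergodic.

For almost every $t$, the restriction of $u$ to $[t,\infty)$ is a Leray-Hopf solution. If $u(t)\in\mathcal G$ for such a $t$, weak-strong uniqueness makes $u$ strong on $[t,\infty)$, which is false. Hence $\mu(\mathcal G)=0$. If the integral were finite, then $u\in L^4(0,\Theta;V)$, and $u$ could not blow up at $\tau$.
\end{proof}

The remaining sections prove Theorem \ref{main}. We take $\nu=1$ and work on the long torus
\[
\TT=(\RR/2\pi L\ZZ)\times(\RR/2\pi\ZZ)^2,
\]
where $L$ is a large integer. This is sufficient. A Leray-Hopf solution on $\TT$ is also one on the cube of side $2\pi L$, and the change $u\mapsto\nu\beta u(\beta x,\nu\beta^2t)$ gives any viscosity and any side length.

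\section{Steady forces acting as linear feedback}\label{feedback}

Let $0<c\le1$. For $x\in\TT$, let $T(x)$ be a linear map from $\RR^3$ to symmetric matrices, smooth in $x$, with operator norm at most $3c$. Put $\Lc z=\PP\dv(Tz)$. Given a smooth $f_0\in H$, our goal is to imitate the equation
\begin{equation}\label{model}
\partial_tz+Az+\Lc z+B(z,z)=f_0
\end{equation}
by \eqref{nse}, using a force that oscillates at a large integer frequency $k$.

In this section $\eps=k^{-1/3}$, and $C_0$ denotes absolute constants. Constants $C$ may depend on $L$, $c$, $T$ and $f_0$, but not on $k$. The symbol $o(1)$ refers to $k\to\infty$. All estimates are uniform over bounded finite-dimensional families of pairs $(T,f_0)$, and all objects depend continuously on the pair.

\subsection{The cell problem}

Let $\sfv(Y)$ be a divergence-free trigonometric polynomial on $(\RR/2\pi\ZZ)^3$ with zero mean. Denote the mean in $Y$ by $\langle\cdot\rangle$. For $z\in\RR^3$, define
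\[
\chi_0=z,\qquad \chi_{n+1}=\Delta_Y^{-1}\PP_Y\dv_Y(\sfv\odot\chi_n),\quad n=0,1,2.
\]
Then $\chi_1=\Delta_Y^{-1}(z\cdot\nabla_Y)\sfv$. The scalar operator $\Delta_Y^{-1}z\cdot\nabla_Y$ is skew-adjoint, so
\begin{equation}\label{vanish}
\langle\sfv\odot\chi_0\rangle=\langle\sfv\odot\chi_1\rangle=0.
\end{equation}

\begin{lem}\label{cell}
There is such a polynomial $\sfv(x,Y)$, with a fixed set of frequencies and with coefficients affine in $T(x)$, for which $|\sfv|\le C_0c^{1/3}$ and $\langle\sfv\odot\chi_2\rangle=T(x)z$ modulo multiples of the identity.
\end{lem}

\begin{proof}
Take an orthonormal frame $(a,b,e)$. Write $\alpha=a\cdot Y$, $\beta=b\cdot Y$, $z_a=z\cdot a$ and $z_b=z\cdot b$. Consider
\[
\sfv=b\cos\alpha+a\cos\beta+te\cos(\alpha+\beta).
\]
Then
\[
\chi_1=z_ab\sin\alpha+z_ba\sin\beta+\tfrac t2(z_a+z_b)e\sin(\alpha+\beta).
\]
The part of $\dv_Y(\sfv\odot\chi_1)$ orthogonal to $e$ is
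\[
\tfrac12(z_a+z_b)(a+b)\cos(\alpha+\beta)-\tfrac12(z_a-z_b)(a-b)\cos(\alpha-\beta),
\]
which is a gradient. The component along $e$ is $\frac t4(z_a-z_b)(\cos\alpha-\cos\beta)$, plus terms with phases $2\alpha+\beta$ and $\alpha+2\beta$. Therefore
\begin{equation}\label{elementary}
\langle\sfv\odot\chi_2\rangle=\tfrac t8(d\cdot z)\,d\odot e,\qquad d=a-b.
\end{equation}

Rational frames are dense. The span of the maps \eqref{elementary} over rational frames thus contains $z\mapsto(d\cdot z)d\odot e$ for all $d\perp e$. Let $i,j,l$ be distinct indices.
\begin{itemize}
\item The choice $(d,e)=(e_i,e_j)$ gives $z_ie_i\odot e_j$.
\item The choice $(e_i+e_j,e_l)$ then gives $z_ie_j\odot e_l+z_je_i\odot e_l$. Combining the three such sums gives each $z_ie_j\odot e_l$.
\item The choices $(e_i\pm e_j,e_i\mp e_j)$ give $z_i(e_i\otimes e_i-e_j\otimes e_j)$.
\end{itemize}
Hence fifteen rational frames yield a basis of the linear maps into trace-free symmetric matrices.

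For the $n$-th frame, replace $Y$ by $N_nY$, where the integer $N_n$ clears denominators and $N_{n+1}\ge10N_n$. This divides \eqref{elementary} by $N_n^2$. Multiply the first two waves by $c^{1/3}$, and take $t=8N_n^2c^{-2/3}T_n(x)$. Here $T_n$ is the $n$-th coordinate of the trace-free part of $T$. Now add the fifteen fields. Three of their frequencies sum to zero only if they come from the same frame, so the cubic expression $\langle\sfv\odot\chi_2\rangle$ is additive.
\end{proof}

\subsection{The force and the corrector}

Write $\chi_n^l$ for $\chi_n$ with $z=e_l$. Let $\psi$ and $\Psi^l$ be the divergence-free, zero-mean potentials in $Y$ defined by
\[
\curl_Y\psi=\sfv,\qquad \curl_Y\Psi^l=\eps\chi_1^l+\eps^2\chi_2^l+\eps^3\chi_3^l.
\]
Set
\begin{equation}\label{force}
W=\eps\curl[\psi(x,kx)]=\eps^{-2}\sfv(x,kx)+O(\eps),\qquad f=f_0+AW+B(W,W).
\end{equation}
The force $f$ is smooth and steady. With this force, $u=W+v$ solves \eqref{nse} exactly when
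\begin{equation}\label{veq}
\partial_tv+Av+\PP\dv(W\odot v)+B(v,v)=f_0.
\end{equation}

Let $\Lambda$ be $k^{2/3}$ or $k^{3/4}$. Let $z_\Lambda$ be a smooth Fourier truncation of $z$, with symbol equal to $1$ for $|\xi|\le\Lambda$ and to $0$ for $|\xi|\ge2\Lambda$. Define
\[
\Kc z=k^{-1}\curl\sum_lz^l_\Lambda(x)\Psi^l(x,kx).
\]
This operator on $H$ has finite rank, and both it and its adjoint have smooth range. It satisfies
\begin{equation}\label{Kbounds}
|\Kc z|\le(C_0c^{1/3}\eps+C\eps^2)|z_\Lambda|+C\eps^4|\nabla z_\Lambda|,\qquad \|\Kc z\|_{-1,q}\le C\eps^4\|z_\Lambda\|_q.
\end{equation}
Thus $\Kc=O(\eps)$ on $L^q$ and $\Kc=o(1)$ on $W^{-1,q}$, for $1<q<\infty$. The same holds for $\Qc-I$, where $\Qc=(I+\Kc)^{-1}$.

\begin{lem}\label{corrector}
For $v=z+\Kc z$,
\[
Av+\PP\dv(W\odot v)=Az+\Lc z+\PP\dv\Ec z,
\]
where $\Ec z=W\odot(z-z_\Lambda)-T(z-z_\Lambda)+\Ec'z$, the operator $\Ec'$ is linear, and
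\[
|\Ec'z|\le C\eps(|z_\Lambda|+|\nabla z_\Lambda|)+C\eps^4|\nabla^2z_\Lambda|.
\]
\end{lem}

\begin{proof}
Since $k=\eps^{-3}$, up to terms obeying the bound for $\Ec'z$ we have
\[
-\nabla\Kc z+W\odot(z_\Lambda+\Kc z)=\sum_l\sum_{n=0}^2\eps^{n-2}z_\Lambda^l\Sigma_n^l(x,kx),
\qquad\Sigma_n^l=\sfv\odot\chi_n^l-\nabla_Y\chi_{n+1}^l.
\]
By construction, $\PP_Y\dv_Y\Sigma_n^l=0$. So $\Sigma_n^l$ is the sum of three terms: its mean, a scalar multiple of the identity, and a matrix $\sum_m\partial_{Y_m}\Gamma_{ijm}$ with $\Gamma$ antisymmetric in $j,m$.

By \eqref{vanish} and Lemma \ref{cell}, the means contribute $\Lc z_\Lambda$. The scalar terms are removed by $\PP\dv$. For $g=z_\Lambda^l\Gamma$ we have
\[
(\partial_{Y_m}g_{ijm})(x,kx)=k^{-1}\partial_m[g_{ijm}(x,kx)]-k^{-1}(\partial_{x_m}g_{ijm})(x,kx).
\]
After summation in $m$, the first term on the right is divergence free. The second, multiplied by $\eps^{n-2}$, obeys the bound for $\Ec'z$. Adding the contribution of $z-z_\Lambda$ finishes the proof.
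\end{proof}

It follows that $z=\Qc(u-W)$ satisfies
\begin{equation}\label{zeq}
\partial_tz+\Qc\big[Az+\Lc z+\PP\dv\Ec z+B(v,v)-f_0\big]=0.
\end{equation}

\subsection{Strong solutions}

\begin{prop}\label{strong}
Let $\Lambda=k^{3/4}$. On an interval where $u$ is smooth, $z=\Qc(u-W)$ satisfies \eqref{model} with an additional right-hand side $G_k$, where
\[
\|G_k\|_{-1,4}\le o(1)\big(1+\|z\|_{s,4}+\|z\|_4\|z\|_8\big).
\]
\end{prop}

\begin{proof}
Bernstein's inequalities and \eqref{Kbounds} give
\begin{align*}
\|\Ec z\|_4&\le C\big(k^{2/3}\Lambda^{-s}+\eps\Lambda^{1-s}+\eps^4\Lambda^{2-s}\big)\|z\|_{s,4},\\
\|v\otimes v-z\otimes z\|_4&\le C\|z\|_4\|\Kc z\|_\infty\le C\eps\Lambda^{3/8}\|z\|_4\|z\|_8,\\
\|\Kc(Az+\Lc z-f_0)\|_{-1,4}&\le C\eps^4\Lambda^{2-s}(1+\|z\|_{s,4}),\\
\|\Kc B(v,v)\|_{-1,4}&\le C\eps^4\Lambda^{11/8}\|v\otimes v\|_{8/3}\le C\eps^4\Lambda^{11/8}\|z\|_4\|z\|_8.
\end{align*}
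Every power of $k$ that occurs is negative. Insert these bounds in \eqref{zeq}, using $\Qc=I-\Qc\Kc$.
\end{proof}

The error is small, and it is also subcritical for the Navier-Stokes scaling. Both properties will be needed near the singularity.

\subsection{Weak solutions}

For weak solutions we must use the lower cutoff $\Lambda=k^{2/3}$. This is where the smallness of $c$ enters.

\begin{prop}\label{weak}
Let $\Lambda=k^{2/3}$. Let $z_*$ be a Lipschitz curve on $[0,t_*]$ with values in $H\cap C^3$, and put
\[
r=f_0-\partial_tz_*-Az_*-\Lc z_*-B(z_*,z_*).
\]
Let $u$ be a Leray-Hopf solution on $[0,t_*]$, and set $y=\Qc(u-W)-z_*$. Then $\|y(t)\|^2\le\|y(0)\|^2+2\int_0^tD$, where $D$ is integrable and
\begin{multline*}
D\le-\|\nabla y\|^2-(\Lc y,y)-(B(y,z_*),y)+(r,y)\\
+(C_0c^{1/3}+o(1))(1+\|y\|)\|\nabla y\|^2+o(1).
\end{multline*}
Suppose in addition that $y$ is bounded in $L^\infty H\cap L^2V$ uniformly in $k$. Then $z_*+y$ satisfies \eqref{model}, tested against any fixed smooth field and integrated in time, up to an error $o(1)$. All terms $o(1)$ may depend on the bounds for $z_*$.
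\end{prop}

\begin{proof}
Put $e=(I+\Kc)y$. It differs from $u$ by a regular field, and $\partial_te=N-B(e,e)$ with $N\in L^2V'$. The energy inequality and the weak formulation give
\[
\|e(t)\|^2\le\|e(0)\|^2+2\int_0^t(N,e).
\]
The operator $\Qc^*\Qc-I$ has finite rank and smooth range. Hence $\|y\|^2-\|e\|^2$ can be differentiated using the weak formulation. Adding the result, we obtain the asserted inequality with
\[
D=(\Qc N,y)-(B(e,e),\Qc^*y-e).
\]

We first treat $\Qc N$. We have $\|\Ec z_*\|=o(1)$, $\|\Kc z_*\|_\infty=o(1)$ and $\|\Kc y\|\le C\eps\|y\|$. Since $\|W\|_\infty\le(C_0c^{1/3}+o(1))\Lambda$, we also have $\|\Ec y\|\le(C_0c^{1/3}+o(1))\|\nabla y\|$. By \eqref{zeq}, therefore,
\[
\Qc N=-Ay-\Lc y-\PP\dv(z_*\odot y)+r+\PP\dv F,
\]
with $\|F\|\le(C_0c^{1/3}+o(1))\|\nabla y\|+o(1)$.

For the cubic term, write $\Qc^*y-e=-\Kc y-\Kc^*\Qc^*y$. The Cauchy-Schwarz inequality for the Fourier coefficients gives $\|y_\Lambda\|_\infty\le(C_0\Lambda^{1/2}+C)\|\nabla y\|$. Moreover, $\eps\Lambda^{1/2}=1$ and $(B(e,\Kc y),\Kc y)=0$. Thus
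\[
|(B(e,e),\Kc y)|\le\|e\|\,\|\nabla y\|\,\|\Kc y\|_\infty\le(C_0c^{1/3}+o(1))\|y\|\,\|\nabla y\|^2.
\]
The field $g=\Kc^*\Qc^*y$ has frequencies at most $2\Lambda$. By duality in \eqref{Kbounds}, $\|g\|\le C\eps^4\|\nabla y\|$. Hence
\[
|(B(e,e),g)|\le\|e\|_3^2\|\nabla g\|_3\le C\eps^4\Lambda^{3/2}\|y\|\,\|\nabla y\|^2=C\eps\|y\|\,\|\nabla y\|^2.
\]
This proves the bound on $D$.

For the last assertion, test \eqref{zeq} against a smooth $\varphi$. Since $\Psi^l$ has zero mean in $Y$ and $\Lambda\ll k$, we have $\|\Kc^*\varphi\|=O(k^{-n})$ for every $n$. The field $\Qc^*\varphi-\varphi$ has frequencies at most $2\Lambda$, so it tends to zero in $C^1$. Also $\|v\otimes v-z\otimes z\|_1\le C\eps\|z\|^2$. Finally, integrating the curl in \eqref{force} by parts gives $|\int W\odot(z-z_\Lambda):\nabla\varphi|\le C\eps\|\nabla z\|$. The rest of $\Ec z$ is $o(1)\|\nabla z\|$ in $L^2$.
\end{proof}

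\section{Following the self-similar solution}\label{shadow}

Fix $U$ as in Definition \ref{dss}. For a power $\lambda$ of $\lambda_0$, let $\Dc h(x)=\lambda^{-1}h(x/\lambda)$. This dilation multiplies $L^4$ norms by $\lambda^{-1/4}$. On an interval $(-1,t']\subset(-1,-\lambda^{-2}]$ we use the norms
\[
\|h\|_*=\sup_t\big(\|h\|_4+(1+t)^{s/2}\|h\|_{s,4}\big),\qquad \|G\|_\dagger=\sup_t(1+t)^{s/2}\|G\|_{-1,4}.
\]
Interpolation gives $\|h\|_8\le C(1+t)^{-3/16}\|h\|_*$. Since $3/8<s/2$,
\begin{equation}\label{quadratic}
\|B(h,h)\|_\dagger\le C\|h\|_*^2.
\end{equation}

We consider the equation
\begin{equation}\label{lin}
\partial_th+Ah+\PP\dv\big((b+U')\odot h\big)=G,\qquad h(-1)=h_0,
\end{equation}
for a divergence-free $h$ on a rectangular torus. The torus is identified with its fundamental domain centered at the origin. We call the equation \emph{$\eta$-admissible} if the following hold.
\begin{itemize}
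\item All periods are at least $2/\eta$.
\item The field $U'$ is divergence free, equals $U$ for $|x|\le1/\eta$, and satisfies $|U'|\le C_U/(|x|+\sqrt{-t})$.
\item The drift $b=b(x_1,t)$ is smooth and orthogonal to $e_1$. It satisfies $b(0,t)=0$ and $|\partial_1^nb|\le\eta$ for $1\le n\le4$.
\end{itemize}
The drift itself need not be small.

\begin{lem}\label{step}
There are a power $\lambda\ge2$ of $\lambda_0$, numbers $\theta\in[\lambda^{-1/10},1)$, $K,K'\ge1$ and $\eta\in(0,1)$, an integer $d$, and the following objects:
\begin{itemize}
\item a $d\times d$ matrix $\sfS$ with $|\sfS^{-1}|\le1/(2\theta)$;
\item a linear map $\varpi$ into $\RR^d$, given by integration against smooth fields supported in $|x|<1/\eta$;
\item a linear map $\phi$ from $\RR^d$ to smooth, compactly supported, divergence-free fields, with $\|\phi p\|_4\le K|p|$ and $|\varpi\phi p-p|\le|p|/4$.
\end{itemize}
For every $\eta$-admissible equation, $\|h\|_*\le K'(\|h_0\|_4+\|G\|_\dagger)$. Put $\kappa=\theta^2/(4K)$ and $h_+=\Dc h(-\lambda^{-2})$. If $\|h_0\|_4\le a$ and $\|G\|_\dagger\le\eta a$ on the whole interval, then
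\begin{equation}\label{cone}
\|h_+\|_4\le\tfrac12\theta a+K|\varpi h_0|,\qquad |\varpi h_+-\sfS\varpi h_0|\le\kappa a.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the whole space.} Let $\Sc h_0=h_+$ be the map obtained on divergence-free $L^4(\RR^3)$ fields when $U'=U$, $b=0$ and $G=0$. Write $h(t)=e^{(1+t)\Delta}h_0+g(t)$.

Suppose that $h_0$ tends weakly to zero. By parabolic smoothing, $h(t)$ tends to zero in $L^4_{\rm loc}$ for $t>-1$. Since $U$ decays at infinity, $U\odot h(t)$ tends to zero in $L^4$, and so does $g(t)$. Thus $\Sc$ is a compact perturbation of an operator of norm at most $\lambda^{-1/4}$.

Apply this first with $\lambda=\lambda_0$. Choose $\gamma\in(0,1/10)$ so that no eigenvalue has modulus $\lambda_0^{-\gamma}$. Let $\Pi$ be the spectral projector for the eigenvalues of larger modulus. It has finite rank $d$. Let $\varpi_0h\in\RR^d$ be the coordinates of $\Pi h$ in a basis of its range.

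By self-similarity, the map for $\lambda=\lambda_0^n$ is the $n$-th power of the map for $\lambda_0$. For large $n$, and with $\theta=\lambda^{-\gamma}$, we therefore have
\[
2\lambda^{-1/4}\le\theta/8,\qquad\|\Sc(I-\Pi)\|\le\theta/8,\qquad\varpi_0\Sc=\sfS\varpi_0,\qquad|\sfS^{-1}|\le1/(2\theta).
\]
Approximate the basis by smooth, compactly supported, divergence-free fields. This defines $\phi$ with $|\varpi_0\phi p-p|\le|p|/8$. Fix $K$ so that $\|\phi p\|_4\le K|p|$ and $\|\Sc\Pi h\|_4\le K|\varpi_0h|$. Finally, approximate $\varpi_0$ in norm by a map $\varpi$ of the stated type. We do so closely enough that the bound for $\varpi\phi$ holds and, for $\|h_0\|_4\le1$,
\begin{equation}\label{wholespace}
\|\Sc h_0\|_4\le\theta/4+K|\varpi h_0|,\qquad|\varpi\Sc h_0-\sfS\varpi h_0|\le\kappa/2.
\end{equation}

\emph{Step 2: the a priori bound.} Let $\Hc(t,t')$ be the solution operator of $\partial_t+b\cdot\nabla-\Delta$. It is a contraction on $L^4$. In the coordinates $x-\int_{-1}^tb\,dt''$, the equation is uniformly parabolic, and its coefficients involve only derivatives of $b$. The Gaussian bounds of \cite{Fri} then give
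\[
\|\Hc(t,t')\|_{W^{\sigma',4}\to W^{\sigma,4}}\le C(t-t')^{-(\sigma-\sigma')/2},\qquad\sigma'\in\{-1,0\},\ \sigma\in\{0,s\},
\]
uniformly over admissible equations. Since $\dv(b\cdot\nabla h)=\dv(h_1\partial_1b)$, we have
\[
\|\PP\dv(b\odot h)-b\cdot\nabla h\|_4\le C\eta\|h\|_4.
\]
The field $U'$ is bounded on the interval considered. Duhamel's formula and the singular Gronwall inequality now give $K'$.

\emph{Step 3: compactness.} Suppose that \eqref{cone} fails, with $a=1$, for solutions $h^n$ of $\eta_n$-admissible equations, where $\eta_n\to0$. Extend all fields by zero outside the fundamental domain. Along a subsequence, $h_0^n$ converges weakly to some $h_0$ with $\|h_0\|_4\le1$. By Step 2 and the equation, $h^n(t)$ converges in $L^4_{\rm loc}$ to some $h(t)$, for each $t>-1$. The uniform decay of $U'$ gives $U'\odot h^n(t)\to U\odot h(t)$ in $L^4(\RR^3)$.

For a test function $F$, the field $\PP\dv F$ on the torus is the periodization of the whole-space field, which decays like $|x|^{-4}$. It therefore converges to that field in $L^4$. Since $|b|\le\eta_n|x_1|$, the operator $\Hc$ and its adjoint converge to the heat semigroup on test functions.

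These facts and the uniform bounds allow us to pass to the limit in Duhamel's formula. The limit $h$ solves the whole-space problem, and $h^n(t)-\Hc(t,-1)h_0^n\to g(t)$ strongly in $L^4$. Consequently $\varpi h_+^n\to\varpi\Sc h_0$, and
\[
\limsup_n\|h_+^n\|_4\le\lambda^{-1/4}+\|\Dc g(-\lambda^{-2})\|_4\le2\lambda^{-1/4}+\|\Sc h_0\|_4.
\]
By \eqref{wholespace}, both inequalities in \eqref{cone} hold for large $n$. This is a contradiction.
\end{proof}

\section{An autonomous clock}\label{clock}

For $y\in H$, let $\bar y$ be the average over $(x_2,x_3)$, and let $y'=y-\bar y$. Then $\bar y\perp e_1$ and $\|y'\|\le\|\nabla y'\|$. Let $Jz=e_1\times z$. We identify a vector $(0,z_2,z_3)$ with $z_2+iz_3$, so that $J$ becomes multiplication by $i$. For $\zeta=\zeta_1+i\zeta_2$ and $z\in\RR^3$, put $\zeta z=\zeta_1z+\zeta_2Jz$.

A \emph{kick} is a smooth real divergence-free field, supported in $|x_1|\le2$, that is a trigonometric polynomial in $x_3$ without constant term. Fix a family of kicks $V_p$, affine in a parameter $p$ that ranges over a closed ball. Set
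\[
K_0=2+\sup_p\|V_p\|.
\]
Constants $C_1$ depend only on this family. Constants $C$ may also depend on the parameters $M\ge1$ and $c\le1$, but not on $L$. The symbol $o_L(1)$ refers to $L\to\infty$.

\subsection{The shear wave and the kick}

Let $\Theta=2\pi L/c$ and $\vartheta=ct/L$. Define two fields orthogonal to $e_1$ by
\[
Z=\frac{ML}{c}e^{ix_1/L}(1-e^{-i\vartheta}),\qquad \mathbf a=\frac i2e^{ix_1/L}(1+e^{-i\vartheta})=ie^{ix_1/L}-\frac{c}{2ML}JZ.
\]
With $q(t)=(2L/c)\tan(\vartheta/2)$, we have $Z=Mq\,\mathbf a$. Put
\[
\delta(t)=\min(t,\Theta-t),\qquad\omega(t)=\min\big(1,M^{-1/2}\delta(t)^{-1}\big).
\]
Then, on $[0,\Theta]$,
\begin{equation}\label{shear}
|\partial_1Z|\le\min\Big(\frac{2M}c,\frac{M\delta(t)}L\Big),\qquad|\partial_1^{n+1}Z|=L^{-n}|\partial_1Z|,\qquad\int_0^\Theta\omega^2\le4M^{-1/2}.
\end{equation}

For each integer $m\ne0$, define the Fresnel function
\[
F_m(\xi)=im\int_{\pm\infty}^{\xi}e^{im(\sigma^2-\xi^2)/2}\,d\sigma\qquad\text{for }\pm\xi>0.
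\]
It satisfies $F_m'+im\xi F_m=im$. Integration by parts shows that $G_m=\xi F_m-1$ is $O((1+\xi^2)^{-1})$. The jump of $F_m$ at the origin is
\[
\gamma_m=F_m(0^-)-F_m(0^+)=im\int_\RR e^{im\sigma^2/2}\,d\sigma\ne0.
\]
Let $\Phi_m$ be the $m$-th Fourier component of $V_p$ in $x_3$, divided by $\gamma_m$. These components take values in the usual complexification of $\RR^3$. Define the real divergence-free fields
\[
\Phi=\sum_m\Phi_m,\qquad w(t)=\sum_mF_m\big(\sqrt M\,q(t)\big)\Phi_m,\qquad z_*=Z+w.
\]
At $t=0$, $\Theta/2$ and $\Theta$, the field $w$ is defined by continuity from inside $(0,\Theta)$.

For a complex parameter $\zeta$ with $|\zeta|\le L^{-2}$, we take in \eqref{model}
\begin{equation}\label{choice}
\begin{aligned}
Tz&=c\,e_1\odot z+e_1\odot(L^{-1}J+\zeta)z+\frac{c}{2\sqrt M L}\,\Phi\odot Jz,\\
f_0&=iMe^{ix_1/L}+\sqrt M\,\PP\dv(\Phi\odot ie^{ix_1/L}).
\end{aligned}
\end{equation}
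Then $\Lc=c\partial_1+\Lc_1$, where $\Lc_1$ has coefficients of size $O(1/L)$. In particular, $T$ has norm at most $3c$ for large $L$.

\begin{lem}\label{kick}
The field $w$ is Lipschitz in time on $[0,\Theta]$ and is supported in $|x_1|\le2$. It satisfies $\bar w=0$ and $\|w(t)\|_{C^3}\le C_1\omega(t)$, and
\begin{equation}\label{jump}
z_*(\Theta)-z_*(0)=V_p.
\end{equation}
The residual $r$ of $z_*$, defined as in Proposition \ref{weak}, is
\begin{equation}\label{residual}
r=-Aw-c\partial_1w-B(w,w)-B(w,Z)-\zeta\partial_1Z+r_1,\qquad\|r_1\|+\|r_1\|_4\le C/L.
\end{equation}
\end{lem}

\begin{proof}
The bound on $w$ follows from $|q|\ge\delta$. Identity \eqref{jump} follows from the definition of $\Phi_m$, since $Z$ vanishes at $0$ and $\Theta$.

On fields depending only on $x_1$, the operator $A+c\partial_1+L^{-1}J\partial_1$ acts as
\begin{equation}\label{symbol}
\Ac\,e^{ijx_1/L}=\Big(\frac{j(j-1)}{L^2}+\frac{ijc}{L}\Big)e^{ijx_1/L}.
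\end{equation}
Hence $\partial_tZ+\Ac Z=iMe^{ix_1/L}$. Also $B(Z,Z)=0$. The terms containing $\Phi$ in $f_0-\Lc Z$ add up to
\[
\sqrt M\,\PP\dv(\Phi\odot\mathbf a)=\sqrt M\,\PP(\mathbf a\cdot\nabla\Phi)+O(1/L).
\]
On the other hand, the identities $Z=Mq\,\mathbf a$ and $F_m'=-imG_m$ give
\[
\partial_tw+Z\cdot\nabla w=\sqrt M\,\mathbf a\cdot\nabla\Phi+\sqrt M\sum_mG_m(\sqrt M\,q)\,(\mathbf a-\dot q\,e_3)\cdot\nabla\Phi_m.
\]
Here $\dot q=1+(cq/2L)^2$, and $|\mathbf a-e_3|\le C(1+|q|)/L$ on the support of $\Phi$. By the decay of $G_m$, the last sum is $O(1/L)$ and $\partial_tw$ is bounded. Finally, $\Lc_1w=O(1/L)$. This proves \eqref{residual}.
\end{proof}

Writing $z=z_*+y$ turns \eqref{model} into
\begin{equation}\label{yeq}
\partial_ty+Ay+c\partial_1y+\PP\dv(Z\odot y)=r-\Lc_1y-\PP\dv(w\odot y)-B(y,y).
\end{equation}
Averaging over $(x_2,x_3)$ gives
\begin{equation}\label{mean}
\partial_t\bar y+\Ac\bar y=-\zeta\partial_1Z-\partial_1\Sigma,\qquad
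\Sigma=\zeta\bar y+\overline{z_1'z'_\perp}+\frac{c}{2\sqrt ML}\,\overline{(\Phi\cdot e_1)Jz'}.
\end{equation}
Here $z'=y'+w$, and $z'_\perp$ is its part orthogonal to $e_1$. By \eqref{symbol}, the multipliers of $e^{-t\Ac}$ have modulus at most
\begin{equation}\label{heat}
\min\big(1,\,2e^{-tj^2/2L^2}\big),\qquad0\le t\le\Theta,
\end{equation}
when $L$ is large.

\subsection{Stability between kicks}

For most of the period the shear $\partial_1Z$ is large, so the energy estimate alone does not give stability. Its curvature is small, however, and the Orr-Sommerfeld equation takes advantage of this.

\begin{lem}\label{couette}
Let $S\ge1$ and $L\ge4S$. Suppose that $|\partial_1Z|\le S$ on $I=[t_1,t_2]$. Let $y$ solve \eqref{yeq} with the right-hand side replaced by $g$, where $\bar y=\bar g=0$. Then
\[
\|y\|_{L^\infty(I;H^1)}+\|y\|_{L^2(I;H^2)}\le C(S)\big(\|y(t_1)\|_{H^1}+\|g\|_{L^2(I;L^2)}\big),
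\]
where $C(S)$ depends only on $S$.
\end{lem}

\begin{proof}
We have $\|y\|\le\|\nabla y\|\le\|\Delta y\|$, and
\begin{equation}\label{energies}
\begin{aligned}
\tfrac12\tfrac d{dt}\|y\|^2+\|\nabla y\|^2&\le S\|y_1\|\,\|y\|+\|g\|\,\|y\|,\\
\tfrac d{dt}\|\nabla y\|^2+\|\Delta y\|^2&\le C(S)\|\nabla y\|^2+2\|g\|^2.
\end{aligned}
\end{equation}
Suppose first that $g=0$, and start at a time $t'$. By \eqref{energies}, within one unit of time there is an instant at which $\|\Delta y\|\le C(S)\|y(t')\|$.

The pressure satisfies $\Delta P=-2\partial_1Z\cdot\nabla y_1$. Therefore
\[
(\partial_t+c\partial_1+Z\cdot\nabla-\Delta)\Delta y_1=\partial_1^2Z\cdot\nabla y_1.
\]
Since $|\partial_1^2Z|\le1/4$, the norm $\|\Delta y_1\|$ decays at rate at least $3/4$. The first inequality in \eqref{energies} then gives $\|y(t)\|\le C(S)e^{-(t-t')/2}\|y(t')\|$.

For general $g$, Duhamel's formula and Young's inequality bound $y$ in $L^2(I;L^2)$. The remaining bounds follow from \eqref{energies}.
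\end{proof}

\begin{lem}\label{quiet}
For each $S\ge1$ there is a constant $\Gamma(S)$, depending only on $S$ and on the family of kicks, such that the following holds for large $L$. Suppose that $|\partial_1Z|\le S$ on $I=[t_1,t_2]\subset[0,\Theta]$, that $\|y(t_1)\|\le4K_0$, and that
\[
\beta:=\|\nabla y(t_1)\|+\|\omega\|_{L^2(I)}\le\Gamma(S)^{-2}.
\]
Then \eqref{yeq} has a strong solution on $I$. It satisfies $\|y\|\le\|y(t_1)\|+1$ and
\[
N:=\sup_I\|\nabla y\|+\|y'\|_{L^2(I;H^2)}\le\Gamma(S)\beta+o_L(1).
\]
\end{lem}

\begin{proof}
Work on an initial subinterval on which $N\le1$ and $\|y\|\le\|y(t_1)\|+1$. There $\|\bar y\|_\infty\le C_1N^{1/2}$, and $B(\bar y,\bar y)=0$. Hence
\[
\|B(y,y)\|\le\|y'\|_\infty\|\nabla y\|+\|\bar y\|_\infty\|\nabla y'\|\le C_1N^{1/2}\|y'\|_{H^2}.
\]
The other terms on the right of \eqref{yeq}, apart from $\zeta\partial_1Z$, have $L^2$ norm at most $C_1S\omega+C/L$. Since $\sqrt\Theta/L\to0$, Lemma \ref{couette} bounds $y'$ in $L^\infty H^1\cap L^2H^2$ by
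\[
C_1C(S)(\beta+N^{3/2})+o_L(1).
\]

Next, $\|\Sigma\|_{L^2H^1}\le C_1(N^2+\beta)+o_L(1)$ and $\|\zeta\partial_1Z\|_{L^1H^1}\le CL^{-1/2}$. By \eqref{mean} and \eqref{heat}, each of $\|\bar y\|$ and $\|\partial_1\bar y\|$ increases by at most $C_1(N^2+\beta)+o_L(1)$.

Altogether, $N\le C_1C(S)(\beta+N^{3/2})+o_L(1)$. A continuity argument completes the proof.
\end{proof}

\section{Closing the orbit}\label{closing}

\subsection{The parameters}

Take the objects of Lemma \ref{step}. Choose $a>0$ so small that
\[
C(4K'a)^2\le\eta a/2,\qquad 4K'a\le1,
\]
where $C$ is the constant in \eqref{quadratic}. The parameter $p\in\RR^d$ will range over the ball $|p|\le p_*:=2\kappa a/\theta$. Note that $Kp_*\le a/2$.

Let $\sqrt\tau$ be a small negative power of $\lambda_0$. Put
\[
\ell_j=\sqrt\tau\,\lambda^{-j},\qquad t_j=\tau-\ell_j^2.
\]
The field $\tilde U(x,-\tau)+\ell_0^{-1}(\phi p)(x/\ell_0)$ is supported in $|x|\le2$ and is bounded by $C/|x|$, with $C$ independent of $\tau$. Its average in $x_3$ is therefore bounded in $L^4$, independently of $\tau$. Remove this average and truncate the Fourier series in $x_3$ at a high order. The result is a kick $V_p$, affine in $p$.

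Whenever $\|y_0\|_4\le1$, the field
\[
h_0(x)=\ell_0\big(y_0+V_p-\tilde U(-\tau)\big)(\ell_0x)
\]
satisfies $\|h_0-\phi p\|_4\le C\ell_0^{1/4}$. We fix $\tau$ so small that
\begin{equation}\label{start}
\|h_0\|_4\le a,\qquad|p-\varpi h_0|\le p_*/2,\qquad\ell_0\le\eta,\qquad C_U\ell_0^{9/4}\le\eta a/4.
\end{equation}
This fixes the family of kicks.

Next fix $c\le1$ with $C_0c^{1/3}(1+2K_0)\le1/8$, where $C_0$ is the constant of Proposition \ref{weak}. The remaining parameters are
\[
M,\quad t_*,\quad L,\quad k.
\]
They are chosen in this order, each sufficiently large given the previous ones. From now on, $o(1)$ denotes a quantity made as small as we wish by the choice of $L$ and then $k$.

Write $\bar y=\sum_j\hat y_je^{ijx_1/L}$, and let
\[
X_0=\{y_0\in H:\ \|y_0\|+\|y_0\|_4\le1,\ \hat y_{0,1}=0\}.
\]
Each pair $(p,\zeta)$ determines $W$ and $f$ through \eqref{choice} and \eqref{force}. With $\Lambda=k^{3/4}$, set
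\[
u_0=W+(I+\Kc)(z_*(\Theta)+y_0),\qquad y=\Qc(u-W)-z_*.
\]
By \eqref{jump}, the condition $u(0)=u_0$ means that $y(0)=y_0+V_p$. The condition $u(\Theta)=u_0$ means that $y(\Theta)=y_0$.

\subsection{The return}

By \eqref{symbol}, the multipliers of $e^{-\Theta\Ac}$ are $E_j=e^{-\Theta j(j-1)/L^2}$. The long waves are only weakly damped, and the mode $j=1$ is neutral. We therefore replace the return map by
\[
\mathsf Y=y'(\Theta)+\sum_{j\ne0,1}\frac{\hat y_j(\Theta)-E_j\hat y_{0,j}}{1-E_j}\,e^{ijx_1/L},\qquad\mathsf Z=\zeta+\frac{ic}{M\Theta}\,\hat y_1(\Theta).
\]
The equations $\mathsf Y=y_0$ and $\mathsf Z=\zeta$ together imply $y(\Theta)=y_0$.

\begin{prop}\label{return}
Let $y_0\in X_0$, $|p|\le p_*$ and $|\zeta|\le L^{-2}$. Every Leray-Hopf solution on $[0,\Theta]$ starting from $u_0$ satisfies
\[
\mathsf Y\in X_0,\qquad|\mathsf Z|\le L^{-2},\qquad\|\nabla\mathsf Y\|\le R.
\]
The constant $R$ may depend on $k$, but not on $(y_0,p,\zeta)$ or on the solution.
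\end{prop}

\begin{proof}
\emph{Step 1: the weak phase.} Let $\tilde y$ be defined like $y$, but with $\Lambda=k^{2/3}$. In $L^2$ and in $L^4$, the two fields differ by $o(1)$ whenever one of them is bounded. In particular, $\|\tilde y(0)\|\le K_0$.

Apply Proposition \ref{weak} on $[0,t_*]$. On this interval $|\partial_1Z|\le Mt_*/L$, and the operator $c\partial_1$ is skew-adjoint. As long as $\|\tilde y\|\le2K_0$, Lemma \ref{kick} and the choice of $c$ give
\[
D\le-\tfrac34\|\nabla\tilde y\|^2+C_1\omega\|\nabla\tilde y\|+o(1)\le-\tfrac12\|\nabla\tilde y\|^2+C_1\omega^2+o(1).
\]
The majorant $\|\tilde y(0)\|^2+2\int_0^tD$ is continuous in $t$. For large $M$, a continuity argument and \eqref{shear} therefore yield
\begin{equation}\label{weakbound}
\|\tilde y(t)\|^2+\int_0^t\|\nabla\tilde y\|^2\le2K_0^2,\qquad0\le t\le t_*.
\end{equation}
Choose $t'\in(t_*/2,t_*)$ such that $u$ satisfies the energy inequality from $t'$, and such that $\|\nabla\tilde y(t')\|^2\le5K_0^2/t_*$.

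\emph{Step 2: the strong phase.} For $t>t'$, redefine $\tilde y$ as the solution of \eqref{yeq} with initial value $\tilde y(t')$.

Apply Lemma \ref{quiet} on $[t',\Theta-t_*]$, with $S=2M/c$. There $\beta\le C_1t_*^{-1/2}$, so for large $t_*$ we get $N\le M^{-1/4}$. Apply the lemma again on $[\Theta-t_*,\Theta]$, where \eqref{shear} allows $S=1$ and $\beta\le3M^{-1/4}$. For large $M$ we obtain
\begin{equation}\label{strongbound}
\sup_{[t',\Theta]}\|\nabla\tilde y\|+\|\tilde y'\|_{L^2(t',\Theta;H^2)}\le C_1M^{-1/4},\qquad\|\tilde y\|\le4K_0.
\end{equation}

Now fix $L$. By Proposition \ref{strong}, as long as $u$ is smooth, $g=y-\tilde y$ solves the Stokes equations with a right-hand side whose $W^{-1,4}$ norm is at most
\[
C(1+\|\tilde y\|_8+\|g\|_8)\|g\|_8+o(1)\big(1+\|y\|_{s,4}+\|y\|_4\|y\|_8\big).
\]
Here $C$ may depend on $L$. We have $\|g(t')\|_4=o(1)$, and $\tilde y$ is bounded in $L^4$. Apply Duhamel's formula, in the weighted norms of Section \ref{shadow}, on finitely many consecutive short intervals. Together with (F1), this shows that $u$ is smooth on $(t',\Theta]$ and that
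\[
\sup_{[t',\Theta]}\|y-\tilde y\|_4\to0\qquad\text{as }k\to\infty.
\]
By (F1) again, $u(\Theta)$ is bounded in $V$ for each fixed $k$. This gives $R$.

\emph{Step 3: the long waves.} Define $\Sigma$ from $\tilde y$ as in \eqref{mean}, and put
\[
\rho=-\int_0^\Theta e^{-(\Theta-t)\Ac}\partial_1\Sigma\,dt.
\]
Equation \eqref{mean} holds exactly on $[t',\Theta]$. On $[0,t']$ it holds for each Fourier mode with an error that vanishes as $k\to\infty$, by Proposition \ref{weak}. The operator $e^{-(\Theta-t')\Ac}$ is smoothing, so the high modes of this error contribute as little as we wish. The term $-\zeta\partial_1Z$ contributes $i\zeta M\Theta/c$, and only to the mode $j=1$. Up to errors that vanish as $k\to\infty$, in $L^4$ and in $\mathbb C$ respectively, we thus have
\begin{equation}\label{YZ}
\mathsf Y=\tilde y'(\Theta)+\sum_{j\ne0,1}\Big(\hat\rho_j+\frac{E_j\hat\rho_j}{1-E_j}\Big)e^{ijx_1/L},\qquad\mathsf Z=\frac{ic}{M\Theta}\,\hat\rho_1.
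\end{equation}

We have $\|\Sigma\|_1\le C_1(\|\tilde y'\|^2+\omega^2)+CL^{-3/2}$. By \eqref{weakbound} and \eqref{strongbound}, it follows that $\int_0^\Theta\|\Sigma\|_1\,dt\le C_1$. Hence $|\hat\rho_j|\le C_1|j|/L^2$, and the expression for $\mathsf Z$ in \eqref{YZ} is $O(L^{-3})$.

For $j\ne0,1$ we have $E_j/(1-E_j)\le L/j^2$. The second coefficient in the sum in \eqref{YZ} is therefore at most $C_1/(L|j|)$. By the Hausdorff-Young inequality, these coefficients contribute $O(L^{-1/2})$ in $L^2$ and in $L^4$.

By the same inequality and \eqref{heat}, the coefficients $\hat\rho_j$ contribute at most an absolute constant times
\[
\int_0^\Theta\big((\Theta-t)^{-3/4}+(\Theta-t)^{-7/8}\big)\|\Sigma\|_1\,dt\le C_1\big(t_*^{-3/4}+M^{-1/16}\big)+o(1).
\]
To obtain this bound, split the integral at $\Theta-t_*$. On the last piece, use \eqref{strongbound} and the definition of $\omega$.

Finally, $\|\tilde y'(\Theta)\|_{H^1}\le C_1M^{-1/4}$. Hence $\mathsf Y\in X_0$.
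\end{proof}

\subsection{The singularity}

Let $\xi(0)=0$ and $\dot\xi(t)=ce_1+Z(ct,t)$. In the frame moving with $\xi$, define
\[
h(x,t)=y(x+\xi(t),t)-\tilde U(x,t-\tau),\qquad h_j(x)=\ell_jh(\ell_jx,t_j)\quad(j\ge1).
\]
The field $h_0$ was defined before \eqref{start}, and it agrees with this formula when $u(0)=u_0$.

Let $d_j=\varpi h_{j+1}-\sfS\varpi h_j$. Let $[d_j]$ be the radial projection of $d_j$ onto the ball of radius $\kappa a\theta^j$. Put
\[
\mathsf P=p-\varpi h_0-\sum_{j\ge0}\sfS^{-j-1}[d_j].
\]
The series converges uniformly, and its sum has modulus at most $\kappa a/\theta=p_*/2$. By \eqref{start}, we always have $|\mathsf P|\le p_*$.

\begin{prop}\label{blowup}
Let $u$ be as in Proposition \ref{return}, and suppose that $\mathsf P=p$. Then $u$ is smooth on $(0,\tau)$, and $\|u(t_j)\|_4\to\infty$.
\end{prop}

\begin{proof}
Put $a_j=a\theta^j$. We prove by induction on $j$ that
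\[
u\text{ is bounded in }L^4\text{ on }[0,t_j],\qquad\|h_j\|_4\le a_j,\qquad d_i=[d_i]\ \text{ for }i<j.
\]
For $j=0$ this follows from \eqref{start}. Assume it for $j$. The equation $\mathsf P=p$ then gives
\begin{equation}\label{unstable}
\varpi h_j=-\sum_{i\ge j}\sfS^{j-1-i}[d_i],\qquad\text{and so}\qquad|\varpi h_j|\le\kappa a_j/\theta.
\end{equation}

Let $b(x_1,t)=Z(x_1+ct,t)-Z(ct,t)$. As long as $u$ is smooth, \eqref{yeq} and Proposition \ref{strong} give
\[
\partial_th+Ah+\PP\dv\big((b+\tilde U)\odot h\big)=-B(h,h)+G_1+G_2.
\]
Here $G_1$ is minus the residual of Lemma \ref{cutoff}, so $\|G_1\|_4\le C_U$. The term $G_2$ collects $r$, $G_k$, and the terms $\Lc_1y$, $\PP\dv(w\odot y)$ and $\PP\dv(b\odot\tilde U)$. Since $|b|\le M|x_1|/L$,
\[
\|G_2\|_{-1,4}\le(C_1\omega+o(1))(1+\|y\|_4)+o(1)\big(\|y\|_{s,4}+\|y\|_4\|y\|_8\big).
\]

Pass to the rescaled field $\ell_jh(\ell_jx,\tau+\ell_j^2t)$. The interval $[t_j,t_{j+1}]$ becomes $[-1,-\lambda^{-2}]$. By self-similarity, \eqref{start} and \eqref{shear}, the rescaled equation is $\eta$-admissible.

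Suppose that the rescaled field satisfies $\|h\|_*\le4K'a_j$ on an initial subinterval. By the choice of $a$, the quadratic term has $\dagger$-norm at most $\eta a_j/2$. The term $G_1$ contributes at most $C_U\ell_j^{9/4}\le\eta a_j/4$.

It remains to estimate $G_2$. In terms of the rescaled time $t$,
\[
\|y\|_4\le C\ell_j^{-1/4},\qquad\|y\|_8\le C\ell_j^{-5/8}(1+t)^{-3/16},\qquad\|y\|_{s,4}\le C\ell_j^{-1/4-s}(1+t)^{-s/2},
\]
where $C$ depends only on $U$ and $\lambda$. Rescaling multiplies the $W^{-1,4}$ norm of a force by at most $C\ell_j^{5/4}$. Moreover, $(1+t)^{s/2}\omega\le2(\sqrt M\tau)^{-s/2}$ for every $j$. Hence $G_2$ contributes at most
\[
C\big(C_1(\sqrt M\tau)^{-s/2}+o(1)\big)\ell_j^{1/10}.
\]
Since $\ell_j^{1/10}\le\theta^j$, this is at most $\eta a_j/4$ once $M$, $L$ and $k$ are large. The thresholds do not depend on $j$.

Lemma \ref{step} now improves the assumed bound to $\|h\|_*\le2K'a_j$. By continuity and (F1), the solution is smooth up to $t_{j+1}$, and \eqref{cone} applies. It gives $|d_j|\le\kappa a_j$, so that $d_j=[d_j]$. Together with \eqref{unstable}, it also gives
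\[
\|h_{j+1}\|_4\le(\theta/2+K\kappa/\theta)\,a_j\le a_{j+1}.
\]
This completes the induction.

It follows that $\liminf_j\ell_j^{1/4}\|y(t_j)\|_4\ge\|U(-1)\|_4>0$. Since $\Qc$ is bounded on $L^4$, the norms $\|u(t_j)\|_4$ tend to infinity.
\end{proof}

\subsection{The fixed point}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $M$, $t_*$, $L$ and $k$ so that Propositions \ref{return} and \ref{blowup} hold. Let
\[
\mathcal X=\{y_0\in X_0:\|\nabla y_0\|\le R\}\times\{|p|\le p_*\}\times\{|\zeta|\le L^{-2}\}.
\]
This set is convex, and it is compact in $H\times\RR^d\times\mathbb C$. Let $\mathcal R$ be the nearest-point projection onto $\mathcal X$ in the Hilbert space $V'\times\RR^d\times\mathbb C$.

The triple $(\mathsf Y,\mathsf P,\mathsf Z)$ is defined for any point of $\mathcal X$ and any weakly continuous curve $u:[0,\Theta]\to H$. With values in $V'\times\RR^d\times\mathbb C$, it is continuous under convergence of the point and weak convergence of $u(t)$ at every $t$. For $\mathsf P$, this uses the uniform convergence of the truncated series.

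Given a point of $\mathcal X$, let $u^n$ be the $n$-th Galerkin approximation with force $f$ and initial value $u_0$. Evaluate $\mathcal R(\mathsf Y,\mathsf P,\mathsf Z)$ on $u^n$. This defines a continuous map of $\mathcal X$ into itself, which has a fixed point by Schauder's theorem.

Let $n\to\infty$. Along a subsequence, the fixed points converge to some $(y_0,p,\zeta)\in\mathcal X$. By (F2), a further subsequence of the approximations converges to a Leray-Hopf solution $u$ on $[0,\Theta]$, with the corresponding force and initial value. For this solution,
\[
(y_0,p,\zeta)=\mathcal R(\mathsf Y,\mathsf P,\mathsf Z).
\]
By Proposition \ref{return}, the triple $(\mathsf Y,\mathsf P,\mathsf Z)$ already lies in $\mathcal X$. Hence $\mathsf Y=y_0$, $\mathsf P=p$ and $\mathsf Z=\zeta$.

The first and third equations give $u(\Theta)=u(0)$. By (F3), the periodic extension of $u$ is a Leray-Hopf solution on $\RR$, with the smooth steady force \eqref{force}. The second equation and Proposition \ref{blowup} show that $u$ blows up at $\tau$. Since $u_0\in V$, it is strong on $[0,\tau)$.
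\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} D. Albritton, E. Bru\'e, and M. Colombo, Gluing non-unique Navier-Stokes solutions, \emph{Ann. PDE} 9 (2023).

\bibitem{AB} L. Alp\"oge and T. Buckmaster, announcement of unforced Type I blowup for the Navier-Stokes equations, 2026; cited as reported in \cite[Section 1.3]{LR}.

\bibitem{BLP} A. Bensoussan, J.-L. Lions, and G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

\bibitem{CW} D. Chae and J. Wolf, Removing discretely self-similar singularities for the 3D Navier-Stokes equations, \emph{Comm. Partial Differential Equations} 42 (2017), 1359--1374.

\bibitem{FR} F. Flandoli and M. Romito, Statistically stationary solutions to the 3D Navier-Stokes equations do not show singularities, \emph{Electron. J. Probab.} 6 (2001), no. 5, 1--15.

\bibitem{F73} C. Foias, Statistical study of Navier-Stokes equations II, \emph{Rend. Sem. Mat. Univ. Padova} 49 (1973), 9--123.

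\bibitem{FMRT} C. Foias, O. Manley, R. Rosa, and R. Temam, \emph{Navier-Stokes Equations and Turbulence}, Cambridge University Press, 2001.

\bibitem{FRT} C. Foias, R. Rosa, and R. Temam, Properties of stationary statistical solutions of the three-dimensional Navier-Stokes equations, arXiv preprint, June 2016.

\bibitem{Fri} A. Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem{FSS} U. Frisch, Z. S. She, and P. L. Sulem, Large-scale flow driven by the anisotropic kinetic alpha effect, \emph{Physica D} 28 (1987), 382--392.

\bibitem{JS} H. Jia and V. \v Sver\'ak, Are the incompressible 3d Navier-Stokes equations locally ill-posed in the natural energy space?, \emph{J. Funct. Anal.} 268 (2015), 3734--3766.

\bibitem{Kato} T. Kato, Strong $L^p$-solutions of the Navier-Stokes equation in $\RR^m$, with applications to weak solutions, \emph{Math. Z.} 187 (1984), 471--480.

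\bibitem{LR} Z. Lei and X. Ren, A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing, arXiv:2611.41379.

\bibitem{MZ} F. Merle and H. Zaag, Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$, \emph{Duke Math. J.} 86 (1997), 143--195.

\bibitem{NRS} J. Ne\v cas, M. R\r u\v zi\v cka, and V. \v Sver\'ak, On Leray's self-similar solutions of the Navier-Stokes equations, \emph{Acta Math.} 176 (1996), 283--294.

\bibitem{OAI} OpenAI, Finite time blowup for Navier-Stokes, manuscript, September 2026.

\bibitem{Pol} P. Pol\'a\v cik, High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations, \emph{J. Differential Equations} 119 (1995), 24--53.

\bibitem{Serrin} J. Serrin, On the interior regularity of weak solutions of the Navier-Stokes equations, \emph{Arch. Rational Mech. Anal.} 9 (1962), 187--195.

\bibitem{Temam} R. Temam, \emph{Navier-Stokes Equations and Nonlinear Functional Analysis}, 2nd edition, SIAM, 1995.

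\end{thebibliography}
\end{document}
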